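# Sharp error estimates for the penalty-free mixed DG method for fourth-order parabolic problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Yin proved an O(h^{k+1}) error bound for their mixed discontinuous Galerkin method for smooth periodic solutions, and asked for an analysis of their boundary fluxes. For k ≥ 2 and periodic, Neumann or hinged conditions, we prove an estimate that is optimal in both h and k, uniform in time, valid under minimal regularity, and valid on every tensor-product mesh in every dimension. For clamped conditions we determine how large the boundary penalty must be. Corners change the answer: with a fixed penalty parameter on a square, the exact order in the energy norm is k+1−1/(2k+3). For k = 1 the method can fail to converge on quasi-uniform meshes.

## 1. Introduction

### 1.1 The method

Consider
$$u_t+\Delta^2u=f,\qquad q=-\Delta u,\qquad u(0)=u_0$$
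on a box $\Omega\subset\mathbb R^d$. Each coordinate direction is either periodic, or each of its two sides has one of three types:

- N (Neumann): $\partial_\nu u$ and $\partial_\nu q$ are given.
- H (hinged, or Navier): $u$ and $q$ are given.
- C (clamped): $u$ and $\partial_\nu u$ are given.

The mesh is any tensor product of one-dimensional partitions, and $h$ is the longest cell edge. Let $V_h$ be the space of piecewise polynomials of degree at most $k$ in each variable, and let $\Pi$ be the $L^2$ projection onto it. Derivatives are taken cellwise. At a node, $[v]=v^+-v^-$ and $\{v\}=(v^++v^-)/2$. Periodically identified endpoints count as an interior node.

Put $\tau_0=\beta_0/h$ and $\tau=\beta_1/h\ge0$. On an interval, define
$$b(w,v)=(w',v')+\sum_{\rm int}\big(\{w'\}[v]+[w]\{v'\}\big)-\sum_{\rm H,C}w\,\partial_\nu v+\sum_{\rm H}(\tau_0w-\partial_\nu w)v .$$
The last two sums run over the endpoints of the indicated types. On $\Omega$, define $B(w,v)$ by applying $b$ in one variable, integrating in the others, and summing over the $d$ directions.

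The method starts from $u_h(0)=\Pi u_0$ and requires, for all $\phi,\psi\in V_h$,
$$
\begin{aligned}
(u_{h,t},\phi)+B(\phi,q_h)+\tau\langle u_h,\phi\rangle_{\rm C}
&=(f,\phi)+\langle\widetilde{\partial_\nu q},\phi\rangle_{\rm N}+\langle\tilde q,\tau_0\phi-\partial_\nu\phi\rangle_{\rm H}+\tau\langle\tilde u,\phi\rangle_{\rm C},\\
(q_h,\psi)-B(u_h,\psi)
&=-\langle\widetilde{\partial_\nu u},\psi\rangle_{\rm N,C}+\langle\tilde u,\partial_\nu\psi\rangle_{\rm H,C}-\tau_0\langle\tilde u,\psi\rangle_{\rm H}.
\end{aligned}\tag{1}
$$

This is the scheme of Liu and Yin [1], with two conventions. First, the penalties use the global $h$ instead of the cell diameter; on uniform meshes this only rescales $\beta_0$ and $\beta_1$. Second, a tilde denotes the tangential projection $\mathcal P_F$ of Section 2, applied to the boundary data in the manner of [5]. It changes nothing if $d=1$ or if the data are homogeneous.

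### 1.2 Previous results

For periodic problems, Liu and Yin [1] prove $\|u-u_h\|\le Ch^{k+1}$, and $C(h^{k+1}+\Delta t^2)$ for Crank–Nicolson. Their constant grows with the final time and has unspecified dependence on $k$. It involves $\sup_t|u_t|_{H^{k+1}}$, which requires $u_0\in H^{k+5}$. The time error involves $u_{ttt}$, which requires $u_0\in H^{12}$.

Their multidimensional meshes are uniform. The global projection they use was analysed through block-circulant matrices, hence on uniform meshes, by Liu [2] and by Chen, Li and Cheng [3].

For other boundary conditions, [1, Table 1] proposes the following parameters on numerical evidence and asks for a proof of optimal convergence.

| | $k=1$ | $k\ge2$ |
|---|---|---|
| clamped | $\beta_1=0$ | $\beta_1\ge$ a positive constant |
| hinged | $\lvert\beta_0\rvert\ge$ a positive constant | $\beta_0=0$ |

Huang, Zhang and Zhang [4] record this problem as still open in 2026. For a variant that penalizes $u_x$ at the boundary, they obtain order $k+1$ on quasi-uniform one-dimensional meshes. Their two-dimensional estimate, on triangles, has order $k-1$.

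Fu, Shu, Tao and Wu [5] prove order $k+1$ with boundary conditions for a different scheme, the ultraweak-local DG method. For one-dimensional second-order elliptic problems, stability of the symmetric form with small or zero penalty is studied in [6, 7].

### 1.3 New results

In Theorems 1–3, $k\ge2$ and $\beta_0=0$.

If there are no clamped sides, let $\Lambda=-\Delta$, with Neumann conditions on N, Dirichlet conditions on H, and periodicity elsewhere. Write $|v|_s=\|\Lambda^{s/2}v\|$. In the periodic case this is the usual $H^s$ seminorm.

**Theorem 1.** Suppose there are no clamped sides, $f=0$, and the boundary data vanish. On every tensor-product mesh, for $0\le s\le k+1$,
$$\sup_{t\ge0}\|u(t)-u_h(t)\|\le C\,(h/k)^s\,|u_0|_s ,$$
where $C$ depends only on $s$ and $d$.

Suppose also that time is discretized by a one-step method with real rational stability function $\mathcal R(x)=e^{-x}+O(x^{p+1})$, where $p\ge1$ and $|\mathcal R|\le1$ on $[0,\infty)$. Then for every $\Delta t>0$ and $0\le s'\le4p$,
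$$\sup_{n\ge0}\|u(n\Delta t)-u_h^n\|\le C(s,d,\mathcal R)\big((h/k)^s|u_0|_s+\Delta t^{s'/4}|u_0|_{s'}\big).$$

Thus the spatial rate of [1] holds for all time with $k+1$ derivatives instead of $k+5$. The Crank–Nicolson rate holds with 8 derivatives instead of 12. No bound on aspect ratios or on ratios of neighbouring cells is needed.

In the remaining theorems, $u$ is smooth on $\overline\Omega\times[0,T]$, $h$ is small, and the energy-norm error is
$$\mathcal E_h=\sup_{[0,T]}\|u-u_h\|+\|q-q_h\|_{L^2(0,T;L^2)}.$$
Implied constants may depend on $k,\Omega,T,u$, and on $\beta_*$ or $\beta_0$ where these occur. They do not depend on the mesh or on $\beta_1$, which may vary with $h$.

**Theorem 2.** The following hold on every tensor-product mesh.

(a) Without clamped sides, $\mathcal E_h\lesssim h^{k+1}$.

(b) If only one direction is nonperiodic, as happens for $d=1$, and $\beta_1>0$, then
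$$\mathcal E_h\lesssim h^{k+1}\big(1+h^{1/2}/\beta_1\big).$$

(c) For any combination of sides and $\beta_1\ge\beta_*>0$,
$$\mathcal E_h\lesssim h^{k+1}\Big(1+\big(h\beta_1^{k+2}\big)^{-1/(2k+3)}\Big).$$

For Crank–Nicolson, $\max_n\|u(t_n)-u_h^n\|$ obeys the same bounds with $\Delta t^2$ added.

**Theorem 3 (sharpness).** Let $\Omega=(0,1)^d$ be clamped on all sides, with a uniform mesh of width $h$.

(a) If $d=1$ and $\int_0^T\partial_x^{k+1}q(0,t)\,dt\ne0$, then
$$h^{k+1}+\sup_{[0,T]}\|u-u_h\|\gtrsim \frac{h^{k+3/2}}{\beta_1+h^2}.$$

(b) If $d=2$, there are smooth $u$ and $f$, with homogeneous boundary data, for which the following holds. Whenever $\beta_1\ge\beta_*$ and $h\beta_1^{k+2}\to0$,
$$\liminf_{h\to0}\frac{\|q-q_h\|_{L^2(0,T;L^2)}}{h^{k+1}(h\beta_1^{k+2})^{-1/(2k+3)}}>0 .$$

The threshold for $\mathcal E_h=O(h^{k+1})$ is therefore $\beta_1\sim h^{1/2}$ on an interval and $\beta_1\sim h^{-1/(k+2)}$ on a square. For fixed $\beta_1>0$, the worst-case order on a square is exactly $k+1-\frac1{2k+3}$.

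**Theorem 4 (linear elements).** Let $k=1$.

(a) On uniform meshes, $\mathcal E_h\lesssim h^2$ if all sides have type N or H and $\beta_0\ne0$ is fixed. On a clamped interval with a uniform mesh, $\mathcal E_h\lesssim h^2(1+1/\beta_1)$.

(b) Take $u=e^{-t}\cos x$ on $(0,\pi/2)$ and uniform meshes. If both ends are clamped with $\beta_1=0$, or both are hinged with $\beta_0=0$, then $\|u(T)-u_h(T)\|\gtrsim h$.

(c) Take $u=e^{-t}\sin x$ on the periodic interval $(0,2\pi)$, with cell lengths $h,h/2,h,h/2,\dots$ and any number of cells. Then $\liminf_{h\to0}\sup_{[0,T]}\|u-u_h\|>0$.

In one dimension, on uniform meshes, this settles the table above: three entries are correct, and the entry $\beta_1=0$ is false in general. Part (c) shows that $k\ge2$ is necessary in Theorem 1. It also shows that the case $k=1$ of [1, Theorem 2.2] needs a mesh restriction.

Two questions about clamped boxes with $d\ge2$ are not decided here. One is whether $u_h$ alone attains order $k+1$ for fixed $\beta_1$, since Theorem 3(b) concerns $q_h$. The other is the case $k=1$.

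## 2. The projection and the error equations

### 2.1 One dimension

Integration by parts gives
$$b(w,v)=-(w,v'')+\sum_{\rm int}\big(\{w'\}[v]-\{w\}[v']\big)+\sum_{\rm N}w\,\partial_\nu v+\sum_{\rm H}(\tau_0w-\partial_\nu w)v.\tag{2}$$
Also, $b(v,w)-b(w,v)=\sum_{\rm C}(w\,\partial_\nu v-v\,\partial_\nu w)$.

We add end conditions to the projection of [1, 2]. For $w\in H^2$, define $Pw\in V_h$ by requiring that $\rho=Pw-w$ satisfy:

- $\rho\perp\mathbb P_{k-2}$ on each cell, where $\mathbb P_{-1}=\{0\}$;
- $\{\rho\}=\{\rho'\}=0$ at interior nodes;
- $\rho=0$ at N and C ends, and $\partial_\nu\rho=\tau_0\rho$ at H ends.

At a clamped end put $\kappa w=\partial_\nu\rho$. By (2), for $v\in V_h$,
$$b(Pw,v)=b(w,v),\qquad b(v,Pw)=b(v,w)-\sum_{\rm C}(\kappa w)\,v.\tag{3}$$

To construct $P$, we split off a continuous part, in the spirit of [6]. Let $\pi w\in V_h$ interpolate $w$ at the nodes, with $(w-\pi w)'\perp\mathbb P_{k-1}$ on each cell. Then $w-\pi w\perp\mathbb P_{k-2}$ on each cell.

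Let $W\subset V_h$ be spanned on each cell by the Legendre polynomials $L_{k-1}$ and $L_k$. On each cell, the two end values of an element of $W$ can be prescribed freely and determine it. Set
$$Z=\{v\in W:\ \{v\}=0\text{ at interior nodes},\ v=0\text{ at N and C ends}\}.$$

The conditions on $\rho$ that contain no derivative say exactly that $z=Pw-\pi w$ lies in $Z$. For $v\in W$, the orthogonality relations give
$$\sum_I\rho'v\big|_{\partial I}=(\rho',v')+(\rho'',v)=(z',v')-(w'',v).\tag{4}$$
If $\{v\}=0$, an interior node contributes $-2v^+\{\rho'\}$ to the left side. The remaining conditions on $\rho$ are therefore equivalent to
$$(z',v')-\tau_0\sum_{\rm H}zv=(w'',v)\qquad\text{for all }v\in Z.\tag{5}$$

From here until Section 7, assume $k\ge2$ and $\tau_0=0$.

**Lemma 5.** On every mesh, $P$ is well defined and
$$\|Pw-w\|\le C_m(h/k)^m\|w^{(m)}\|,\qquad 2\le m\le k+1,$$
with $C_m$ depending only on $m$.

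*Proof.* On a cell $I$, we have $\|L_n\|^2=|I|/(2n+1)$ and $\|L_n'\|^2=2n(n+1)/|I|$. Moreover $L_{k-1}'\perp L_k'$ by parity. Hence $\|v\|\le(h/k)\|v'\|$ on $W$, so (5) has a unique solution.

Take $v=z$ in (5), and let $\Pi_{k-2}$ be the cellwise $L^2$ projection onto $\mathbb P_{k-2}$. Since $\Pi_{k-2}z=0$, we obtain
$$\|z\|\le(h/k)^2\|w''-\Pi_{k-2}w''\|.$$
Now use the standard one-dimensional estimates [8, Chapter 3]
$$\|w-\pi w\|\le C_m(h/k)^m\|w^{(m)}\|,\qquad \|w''-\Pi_{k-2}w''\|\le C_m(h/k)^{m-2}\|w^{(m)}\|.\qquad\square$$

### 2.2 Several dimensions

Let $P_i$ act in $x_i$, and put
$$\mathcal P=\prod_iP_i,\qquad \mathcal P^i=\prod_{j\ne i}P_j,\qquad Gw=\sum_i(\mathcal P^i-I)\partial_i^2w.$$
On a side $F$ normal to $x_i$, let $\mathcal P_F=\mathcal P^i$. If $F$ is clamped, let $\kappa_F$ be $\kappa$ applied in $x_i$.

Expanding $\prod_i(I+(P_i-I))$ and applying Lemma 5 one variable at a time gives
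$$\|\mathcal Pw-w\|\le C(m,d)\sum_{\emptyset\ne K\subset\{1,\dots,d\}}(h/k)^{m|K|}\Big\|\prod_{i\in K}\partial_i^m w\Big\|.\tag{6}$$
The analogous bounds hold for $\mathcal P^i$ and $\mathcal P_F$.

For smooth $w$ in one variable,
$$b(w,v)=(-w'',v)+\sum_{\rm N,C}\partial_\nu w\,v-\sum_{\rm H,C}w\,\partial_\nu v+\tau_0\sum_{\rm H}wv,$$
and $b(v,w)$ is the same expression without the C terms. Apply this and (3), in each variable $x_i$, to $\mathcal P^iu$ and $\mathcal P^iq$. Note also that $\mathcal Pu=\mathcal P_Fu$ on a clamped side $F$. The boundary data in (1) then cancel. The errors
$$\xi=u_h-\mathcal Pu,\qquad\zeta=q_h-\mathcal Pq$$
satisfy
$$(\xi_t,\phi)+B(\phi,\zeta)+\tau\langle\xi,\phi\rangle_{\rm C}=(R_1,\phi)+\langle r,\phi\rangle_{\rm C},\tag{7a}$$
$$(\zeta,\psi)-B(\xi,\psi)=(R_2,\psi),\tag{7b}$$
where
$$R_1=(I-\mathcal P)u_t+Gq,\qquad R_2=(I-\mathcal P)q-Gu,\qquad r|_F=\mathcal P_F\kappa_Fq.$$

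Define $B_h:V_h\to V_h$ by $(B_hw,v)=B(w,v)$. Define $b_h$ from $b$ in the same way.

## 3. Proof of Theorem 1

Here $A=B_h$ is symmetric, $u_h(t)=e^{-tA^2}\Pi u_0$, and $u(t)=e^{-t\Lambda^2}u_0$. The operator $A$ is indefinite, and we never invert it.

Put $\varepsilon=h/k$. Let $X$ be the span of the eigenfunctions of $\Lambda$ with eigenvalue at most $\varepsilon^{-2}$. The component of $u_0$ orthogonal to $X$ has norm at most $\varepsilon^s|u_0|_s$, and both evolutions are contractions. So we may assume $u_0\in X$.

The eigenfunctions are products of sines and cosines. For $w\in X$ and $|\alpha|\ge s$, Parseval's identity gives $\|\partial^\alpha w\|\le\varepsilon^{s-|\alpha|}|w|_s$. The same holds with $s+2$ in place of $s$. Thus (6) with $m=\max(2,\lceil s\rceil)$ yields
$$\|\mathcal Pw-w\|\le C\varepsilon^s|w|_s,\qquad\|Gw\|\le C\varepsilon^s|w|_{s+2}\qquad(w\in X).\tag{8}$$

Let $\Lambda^{-1}$ be zero on $\ker\Lambda$. Since $q=-\partial_t\Lambda^{-1}u$, the residual $R_1$ is a time derivative:
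$$R_1=g_t,\qquad g=(I-\mathcal P)u-G\Lambda^{-1}u.$$
By the spectral theorem, $|u|_s+t|u_t|_s\le2|u_0|_s$ and $\int_0^\infty|u|_{s+2}^2\,dt\le|u_0|_s^2$. Hence (8) gives
$$\|\xi(0)\|+\sup_t\big(\|g\|+t\|g_t\|\big)+\|R_2\|_{L^2(0,\infty;L^2)}\le C\varepsilon^s|u_0|_s.\tag{9}$$

Eliminating $\zeta$ from (7) gives
$$\xi(t)=e^{-tA^2}\xi(0)+\int_0^te^{-(t-t')A^2}\Pi g_t\,dt'-\int_0^tAe^{-(t-t')A^2}\Pi R_2\,dt'.$$
The last term has norm at most $\|R_2\|_{L^2(0,\infty;L^2)}$, by Cauchy–Schwarz in each eigendirection of $A$.

Split the middle integral at $t/2$, as is customary for nonsmooth data [9]. The part over $(t/2,t)$ is bounded by $\sup_t t\|g_t\|$. On $(0,t/2)$, integrate by parts and use $\|A^2e^{-tA^2}\|\le1/t$. This bounds that part by $3\sup_t\|g\|$. The semidiscrete estimate now follows from (8) and (9).

For the fully discrete estimate, $u_h^n=\mathcal R(\Delta tA^2)^n\Pi u_0$. For small $x\ge0$,
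$$|\mathcal R(x)^n-e^{-nx}|\le Cnx^{p+1}e^{-(n-1)x/2}\le Cx^p.$$
The left side never exceeds 2, so it is at most $C(1-e^{-x})^p$ for all $x\ge0$. Therefore
$$\|u_h^n-u_h(n\Delta t)\|\le C\Big\|\sum_{j=0}^p(-1)^j\binom pj u_h(j\Delta t)\Big\|\le C\|(I-e^{-\Delta t\Lambda^2})^pu_0\|+C\sup_t\|u-u_h\|.$$
Since $(1-e^{-x})^p\le x^{s'/4}$, the first term on the right is at most $C\Delta t^{s'/4}|u_0|_{s'}$. $\square$

## 4. Boundary layers at a clamped side

The boundary residual $r$ in (7a) is only $O(h^k)$. We will cancel it with discrete functions that have a prescribed trace and are almost annihilated by $B_h$.

### 4.1 An exact null vector

Work on $(0,\ell)$ with the end $0$ clamped. Let the cells be $I_j=(x_{j-1},x_j)$, of lengths $h_j$, for $1\le j\le J$. Put
$$\|v\|_*=\max_j\,(3/2)^j\|v\|_{L^\infty(I_j)}.$$
Since $x_j\le jh$, we have $|v(x)|\le(2/3)^{x/h}\|v\|_*$. In particular, $\|v\|\lesssim h^{1/2}\|v\|_*$.

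Let $\chi\in W$ satisfy the conditions defining $Z$, except that $\chi(0)=1$, together with $(\chi',v')=0$ for all $v\in Z$. This determines $\chi$ uniquely. As in the derivation of (5), $\{\chi'\}=0$ at interior nodes, and $\chi'(\ell)=0$ if that end is hinged. So (2), and (4) with $v=\chi$, give
$$b_h\chi=0,\qquad\kappa w=-(w'',\chi),\tag{10}$$
where $\kappa$ is taken at $0$.

**Lemma 6.** On every mesh, $\|\chi\|_*\lesssim1$ and $\|Pw-w\|_*\lesssim h^2\|w''\|_*$. There is a number $m_h=O(h^k)$ such that
$$\kappa w=m_hw^{(k+1)}(0)+O\big(h^{k+1}\|w^{(k+2)}\|_\infty\big).\tag{11}$$
If the mesh is uniform and both ends are clamped, then $|m_h|\gtrsim h^k$.

*Proof.* Let $z,v\in W$ have end values $z_L,z_R,v_L,v_R$ on a cell $I$. The Legendre formulas above give
$$\int_Iz'v'=\frac k{|I|}\Big(kz_Lv_L+kz_Rv_R+(-1)^k(z_Lv_R+z_Rv_L)\Big).$$
Since $|L_n|\le1$, we also have $\|z\|_{L^\infty(I)}=\max(|z_L|,|z_R|)$.

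Write $z(x_j^\pm)=\pm y_j$. Test (5) with the function $v_j\in Z$ whose only nonzero end values are $v_j(x_j^\pm)=\pm1$. This gives
$$\frac k{h_j}\big(ky_j-(-1)^ky_{j-1}\big)+\frac k{h_{j+1}}\big(ky_j-(-1)^ky_{j+1}\big)=(w'',v_j).$$
At a hinged end, only the first term on the left occurs. Consequently, at every free node,
$$|y_j|\le k^{-1}\max|y_{j\pm1}|+h^2\|w''\|_{L^\infty(I_j\cup I_{j+1})}.$$
Thus $Y=\max_j(3/2)^j|y_j|$ satisfies
$$Y\le\max\big(|y_0|,\ \tfrac34Y+h^2\|w''\|_*\big).$$
For $z=Pw-\pi w$ we have $y_0=0$, and $\|w-\pi w\|_*\lesssim h^2\|w''\|_*$ by scaling. For $z=\chi$, the same equations hold with $w=0$ and $y_0=1$. This proves both weighted bounds.

Next, expand $w''$ at $0$ in (10) and use $\chi\perp\mathbb P_{k-2}$. This gives (11) with $m_h=-(x^{k-1},\chi)/(k-1)!$.

Finally, suppose the mesh is uniform and both ends are clamped. For $\chi$, the numbers $Y_j=(-1)^{kj}y_j$ solve
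$$2kY_j=Y_{j-1}+Y_{j+1},\qquad Y_0=1,\qquad Y_J=0,$$
so they are nonnegative. The coefficient of $L_{k-1}$ in $\chi|_{I_j}$ is $-(-1)^{kj}(Y_{j-1}+Y_j)/2$. Hence $m_h$ is a nonzero constant, depending only on $k$, times
$$h^k\sum_{j=1}^J(-1)^{kj}(Y_{j-1}+Y_j).$$
The sum is at least 1 for even $k$, and it telescopes to $-1$ for odd $k$. $\square$

### 4.2 A lifting

Let $F=\{x_1=0\}$ be clamped, and write $x=x_1$ and $y=(x_2,\dots,x_d)$. Let $\partial F$ denote the part of the relative boundary of $F$ that is not periodically identified.

**Lemma 7.** Let $h\le\delta\le\ell/2$. Suppose $\eta$ is smooth on $F$, vanishes near $\partial F$, and satisfies $\|\partial^\alpha\eta\|_F\le C_\alpha\delta^{1/2-|\alpha|}$ for $|\alpha|\ge1$. Then there is $E\eta\in V_h$ that equals $\mathcal P_F\eta$ on $F$, vanishes on the other clamped sides, and satisfies
$$\|E\eta\|\lesssim h^{1/2}\big(\|\eta\|_F+\delta^{1/2}\big),\qquad\|B_hE\eta\|\lesssim h^k\delta^{-k-1}.$$
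The map $E$ is linear.

*Proof. Step 1: a Jordan chain for $b_h$.* Put $M=\lfloor(k-1)/2\rfloor$ and $\chi_0=\chi$. We construct $\chi_1,\dots,\chi_M$, vanishing at clamped ends, such that
$$b_h\chi_n=\chi_{n-1},\qquad\|\chi_n\|_*\lesssim h^{2n},\qquad\chi_n\perp\mathbb P_{k-2-2n}\text{ on each cell}.$$

Given $\chi_n$ with $n<M$, solve $-w''=\chi_n$ with $w(0)=w'(0)=0$. Since $\chi_n\perp\mathbb P_1$ on each cell, $w$ and $w'$ vanish at every node. It follows that $\|w\|_*\le h^2\|\chi_n\|_*$ and that $w\perp\mathbb P_{k-4-2n}$ on each cell. By (3) and Lemma 6, $\chi_{n+1}=Pw$ has the required properties.

*Step 2: one more, approximate, link.* Put
$$\hat w(x)=\int_x^\ell(x-x')\chi_M(x')\,dx',\qquad a(x)=\omega(x/\delta)\big(\hat w(0)+x\hat w'(0)\big),$$
where $\omega$ is smooth, equals 1 near $0$, and vanishes on $[1,\infty)$. Then $\hat w-a$ and its derivative vanish at both ends. So $\chi_{M+1}=P(\hat w-a)$ vanishes at clamped ends, and
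$$b_h\chi_{M+1}=\chi_M+\Pi a''.$$

We have $|\hat w(x)|\lesssim h^{2M+2}(2/3)^{x/h}$ and $|\hat w'(0)|\lesssim h^{2M+1}$. For odd $k$, $k=2M+1$. For even $k$, $k=2M+2$, and $\hat w'(0)=0$ because $\chi_M$ has mean zero. In both cases $|\hat w(0)|+\delta|\hat w'(0)|\lesssim(h/\delta)^k\delta^{2M+2}$. With Lemma 5 for $m=2$, this gives
$$\|a''\|\lesssim(h/\delta)^k\delta^{2M+1/2},\qquad\|\chi_{M+1}\|\lesssim(h/\delta)^k\delta^{2M+5/2}.\tag{12}$$
In particular, $\|\chi_n\|\lesssim h^{1/2}\delta^{2n}$ for all $0\le n\le M+1$.

*Step 3: the lifting.* With $\eta_n=\Delta_y^n\eta$, define
$$E\eta=\sum_{n=0}^{M+1}\chi_n(x)\,\mathcal P_F\eta_n(y).$$
It has the stated traces, because each $P_j$ preserves values at clamped ends. The bound on $\|E\eta\|$ follows from (6).

Let $B_F$ and $G_F$ be the analogues of $B_h$ and $G$ in the variables $y$. Since $\eta_n$ vanishes near $\partial F$, (3) gives
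$$B_F\mathcal P_F\eta_n=-\Pi(\eta_{n+1}+G_F\eta_n)=-\mathcal P_F\eta_{n+1}+e_n,$$
where $\|e_n\|_F\lesssim(h/\delta)^{k+1}\delta^{-2n-3/2}$ by (6). As $B_h=b_h\otimes I+I\otimes B_F$, the sum telescopes:
$$B_hE\eta=(\Pi a'')\,\mathcal P_F\eta_{M+1}-\chi_{M+1}\mathcal P_F\eta_{M+2}+\sum_{n=0}^{M+1}\chi_ne_n.$$
By (12), the first two terms have norm $O(h^k\delta^{-k-1})$. The last has norm $O(h^{k+3/2}\delta^{-k-5/2})$, which is no larger because $h\le\delta$. $\square$

## 5. Proof of Theorem 2

By (6), the functions $\xi(0)$, $R_1$, $R_2$, $u-\mathcal Pu$ and $q-\mathcal Pq$ are all $O(h^{k+1})$ in $L^2$.

Let $c\in C^1([0,T];V_h)$ and $e=\xi-c$. Taking $\phi=e$ and $\psi=\zeta$ in (7) and adding gives
$$\tfrac12\tfrac d{dt}\|e\|^2+\|\zeta\|^2+\tau\|e\|_{\rm C}^2=(R_1-c_t,e)+(R_2+B_hc,\zeta)+\langle r-\tau c,e\rangle_{\rm C}.$$
By Young's and Gronwall's inequalities,
$$\mathcal E_h+\Big(\tau\!\int_0^T\!\|e\|_{\rm C}^2\,dt\Big)^{1/2}\lesssim h^{k+1}+\sup_t\Big(\|c\|+\|c_t\|+\|B_hc\|+\tau^{-1/2}\|r-\tau c\|_{\rm C}\Big).\tag{13}$$
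By (11), $g_F=h^{-k}\kappa_Fq$ and each of its derivatives in $(y,t)$ are bounded independently of the mesh.

**(a)** Take $c=0$. There are no boundary terms.

**(b)** Take $c=\tau^{-1}h^k\sum_F\chi_F\,\mathcal P_Fg_F$, where $F$ runs over the clamped sides and $\chi_F$ is the null vector attached to $F$. Then $\tau c=r$ on these sides. We have $b_h\chi_F=0$. Since the tangential directions are periodic, $B_F\mathcal P_Fg_F=-\Pi(\Delta_y+G_F)g_F=O(1)$. So the supremum in (13) is $O(h^{k+1/2}/\tau)$, as claimed.

**(c)** Let $\omega_\delta$ be a cutoff on $F$ that vanishes near $\partial F$, equals 1 at distance at least $\delta$ from $\partial F$, and satisfies $|\partial^\alpha\omega_\delta|\lesssim\delta^{-|\alpha|}$. Take
$$c=\tau^{-1}h^k\sum_FE_F(\omega_\delta g_F),$$
where $E_F$ is the lifting from the side $F$. By (6), $\|\mathcal P_F((1-\omega_\delta)g_F)\|_F\lesssim\delta^{1/2}$. By Lemma 7, the right side of (13) is therefore at most a constant times
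$$h^{k+1}+h^{k+1/2}\tau^{-1}+h^{2k}\delta^{-k-1}\tau^{-1}+h^k(\delta/\tau)^{1/2}.$$
The second term is $O(h^{k+1})$. If $\beta_1>h^{-2}$, take $\delta=h$; then all four terms are $O(h^{k+1})$. Otherwise choose
$$\delta=(h^{2k}/\tau)^{1/(2k+3)}.\tag{14}$$
Then $\delta\ge h$, and $\delta\to0$ as $h\to0$. The last two terms both equal
$$\delta^{k+2}=h^{k+1}\big(h\beta_1^{k+2}\big)^{-1/(2k+3)}.$$

**Crank–Nicolson.** This scheme imposes the second equation of (1) at each time level. In the first equation, it replaces $u_{h,t}$ by a difference quotient and every other term by its mean over the two levels.

The errors satisfy the same discretization of (7). The only new residual is $\mathcal P$ applied to the difference between the mean of $u_t$ and the difference quotient of $u$. This is $O(\Delta t^2)$ by Taylor's theorem and (6). Difference quotients of $c$ are bounded by $\sup_t\|c_t\|$. Testing with the means of $e$ and $\zeta$, and summing over the time steps, gives the stated bounds. $\square$

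## 6. Proof of Theorem 3

**(a)** Take $\phi=\chi$ in (7a). By (10),
$$(\xi_t,\chi)+\tau\,\xi|_{x=0}=(R_1,\chi)+\kappa q.$$
Integrate over $(0,T)$. By Lemma 6, the right side then has modulus $\gtrsim h^k$. By the inverse inequality, the left side has modulus $\lesssim(h^{1/2}+\tau h^{-1/2})\sup_t\|\xi\|$. Hence $\sup_t\|\xi\|\gtrsim h^{k+3/2}/(h^2+\beta_1)$. Since $\|u-\mathcal Pu\|\lesssim h^{k+1}$, this proves (a).

**(b)** Let $\vartheta$ be smooth, equal to 1 near 0 and to 0 near 1. Take the stationary solution
$$u=x^{k+1}y^2\vartheta(x)\vartheta(y),\qquad f=\Delta^2u.$$
Its clamped data vanish, and
$$\partial_x^{k+1}q(0,0)=-2(k+1)!,\qquad\partial_y^{k+1}q(0,0)=0.\tag{15}$$

Define $\delta$ by (14). The hypotheses give $\delta\to0$ and $h^{k+1}=o(\delta^{k+2})$, so also $h/\delta\to0$. Suppose, for a contradiction, that $\|q-q_h\|_{L^2(0,T;L^2)}=o(\delta^{k+2})$ along a sequence of meshes.

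Let a bar denote the time average, and put $\mu=r-\tau\bar\xi$ on $\partial\Omega$. Our assumption and (13), with the corrector $c$ used for Theorem 2(c), give
$$\|\bar\zeta\|=o(\delta^{k+2}),\qquad\sup_t\|\xi\|\lesssim\delta^{k+2},\qquad\|\mu\|_{\partial\Omega}\lesssim h^k\delta^{1/2}.\tag{16}$$
Below, all forms are extended bilinearly to complex functions.

*Step 1: $\mu$ is weakly small near the corner.* Let $F$ be one of the two sides through the origin. Take $\varphi\in C_c^\infty(0,\infty)$ and $\eta=\varphi(\cdot/\delta)$. Average (7a) in time with $\phi=E\eta$. Lemma 7 and (16) give
$$|\langle\mu,P\eta\rangle_F|\lesssim h^k\delta^{-k-1}\|\bar\zeta\|+\delta^{k+2}(h\delta)^{1/2}=o(h^k\delta).$$
Here we used that the second term equals $h^k\delta(h/\tau)^{1/2}$. Also $\|P\eta-\eta\|=o(\delta^{1/2})$. By the last bound in (16) and density,
$$\langle\mu,\varphi(\cdot/\delta)\rangle_F=o(h^k\delta)\qquad\text{for every }\varphi\in L^2(0,\infty).\tag{17}$$

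*Step 2: discrete exponentials.* Let $\lambda$ be either of $\lambda_\pm=-(1\pm i)/\delta$. We seek a solution of $w''=\lambda^2Pw$ of the form $w=e^{\lambda x}+v$, with $v\in H^2\cap H_0^1(0,1)$. The equation for $v$ is
$$v''-\lambda^2v=\lambda^2(P-I)(e^{\lambda x}+v).$$
Since $\lambda^2$ is purely imaginary, $\|v''-\lambda^2v\|^2=\|v''\|^2+|\lambda|^4\|v\|^2$. By Lemma 5, $\|\lambda^2(P-I)v\|\lesssim(h/\delta)^2\|v''\|$. The contraction principle therefore gives a solution with
$$\|v\|+\delta^2\|v''\|\lesssim(h/\delta)^{k+1}\delta^{1/2}.$$

Call the two resulting functions $w_\pm$, and put $\psi_\pm=Pw_\pm$. Then
$$\|\psi_\pm-e^{\lambda_\pm x}\|\lesssim(h/\delta)^{k+1}\delta^{1/2}=o(\delta^{3/2}).\tag{18}$$
Let $\kappa_0$ and $\kappa_1$ denote $\kappa$ at the two ends. By (10),
$$|\kappa_jv|\lesssim h^{1/2}\|v''\|\lesssim h^k\delta^{-k-1}(h/\delta)^{3/2}.$$
Applying (11) to $e^{\lambda x}$ at each end, we obtain
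$$\kappa_0w_\pm=m_h\lambda_\pm^{k+1}+o(h^k\delta^{-k-1}),\qquad\kappa_1w_\pm=o(h^k\delta^{-k-1}).\tag{19}$$

*Step 3: a discrete harmonic test function.* Put $\psi=\psi_+(x)\psi_-(y)$, so that $\|\psi\|\lesssim\delta$. By (7b), (14) and (16),
$$B(\tau\bar\xi,\psi)=\tau(\bar\zeta-R_2,\psi)=o(\tau\delta^{k+3})=o(h^{2k}\delta^{-k}).\tag{20}$$

We now compute the same quantity from (3). The volume terms cancel because $\lambda_+^2+\lambda_-^2=0$, which leaves
$$B(\tau\bar\xi,\psi)=-\sum_{j=0,1}\Big(\kappa_jw_+\,\langle r-\mu,\psi_-\rangle_{\{x=j\}}+\kappa_jw_-\,\langle r-\mu,\psi_+\rangle_{\{y=j\}}\Big).$$

On each side $F$, let $\gamma_F$ be the $(k+1)$-st inward normal derivative of $q$. By (11) and Lemma 5, $\|r-m_h\gamma_F\|_F\lesssim h^{k+1}$. Hence (18) gives
$$\langle r,\psi_\pm\rangle_F=-m_h\gamma_F(0)/\lambda_\pm+o(h^k\delta).$$
By (16)–(18), $\langle\mu,\psi_\pm\rangle_F$ is $O(h^k\delta)$ on every side, and $o(h^k\delta)$ on the two sides through the origin.

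By (15) and (19), only the side $x=0$ contributes at leading order:
$$B(\tau\bar\xi,\psi)=-2(k+1)!\,m_h^2\,\lambda_+^{k+1}\lambda_-^{-1}+o(h^{2k}\delta^{-k}).$$
By Lemma 6, the leading term has modulus $\gtrsim h^{2k}\delta^{-k}$. This contradicts (20). $\square$

## 7. Proof of Theorem 4

Let $k=1$, and let $\sigma=(-1)^{j-1}$ on $I_j$. On a nonperiodic interval, $Z$ consists of the functions $\sigma S$, where $S$ is continuous, piecewise linear, and zero at N and C ends.

On a uniform mesh, $\sigma$ has a continuous antiderivative that has mean zero on every cell and takes the values $\pm h/2$ at the nodes. For continuous, piecewise $H^2$ functions $g$, integration by parts then gives
$$(\sigma,g)=\tfrac h2\big(g(0)+\sigma(\ell)g(\ell)\big)+O\big(h^2\|g''\|_{L^1}\big).\tag{21}$$

**(a)** With $z=\sigma S$ and $v=\sigma\varphi$, equation (5) reads
$$(S',\varphi')-\tau_0\sum_{\rm H}S\varphi=(\sigma,w''\varphi).$$
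By (21), the right side is bounded by a constant times
$$\|w\|_{H^4}\big(h^2\|\varphi\|_{H^1}+h|\varphi(0)|+h|\varphi(\ell)|\big).$$

The form on the left decouples affine functions from functions vanishing at both ends. On the latter it is coercive, so that part of $S$ is $O(h^2\|w\|_{H^4})$. On the admissible affine functions it has an inverse of size $O(1/|\tau_0|)$ for small $h$, so that part of $S$ is $O(h^2|\beta_0|^{-1}\|w\|_{H^4})$. The affine part is absent if no end is hinged.

Thus $P$ exists and $\|Pw-w\|\lesssim h^2\|w\|_{H^4}$. Using this bound in place of Lemma 5, we again obtain (7) and (13). Taking $c=0$ proves the first assertion.

On a clamped interval, (10) holds with $\chi=\sigma\,(1-x/\ell)$. By (21), $\kappa q$ and $\kappa q_t$ are $O(h)$. The corrector $c=\tau^{-1}\sum_F(\kappa_Fq)\chi_F$ satisfies $B_hc=0$ and $\tau c=r$ at the ends. Moreover $\|c\|+\|c_t\|\lesssim h^2/\beta_1$. Now (13) proves the second assertion.

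**(b)** Take $\phi=\sigma\,(1-x/\ell)$ in the clamped case and $\phi=\sigma$ in the hinged case. By (2), $b_h\phi=0$. The right side of the first equation in (1) also vanishes for this $\phi$. So $(u_h(T),\phi)=(u_0,\phi)$, and (21) gives
$$(u(T)-u_h(T),\phi)=(u(T)-u_0,\phi)=\tfrac h2(e^{-T}-1)+O(h^2).$$
Since $\|\phi\|\lesssim1$, the claim follows.

**(c)** Suppose that $\sup_{[0,T]}\|u-u_h\|\to0$ along a sequence of these meshes. The identity
$$\|u_h(T)\|^2+2\int_0^T\|q_h\|^2dt=\|u_h(0)\|^2$$
and its continuous counterpart show that the norm of $q_h$ in $L^2(0,T;L^2)$ converges to that of $q$.

Fix $\varphi\in C_c^\infty(0,2\pi)$. For $w\in V_h$ and small $h$, (2) and the symmetry of $b$ give
$$b(w,\pi\varphi)=-\sum_{\rm int}\{w\}[(\pi\varphi)'],\qquad b(w,\sigma\pi\varphi)=\tfrac12\sum_{\rm int}\sigma^+[w][(\pi\varphi)'].$$
Since $[(\pi\varphi)']=O(h)$ and the meshes are quasi-uniform, both expressions are $O(\|w\|)$. We may therefore replace $w=u_h$ by the continuous function $\pi u$, at a cost of $o(1)$. Uniformly in $t$, this gives
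$$(q_h,\pi\varphi)\to(u',\varphi')=(q,\varphi),\qquad(q_h,\sigma\pi\varphi)\to0.$$

The first limit shows that $q_h\to q$ weakly in $L^2(0,T;L^2)$. Because the norms converge, the convergence is strong. On these meshes $\sigma\to1/3$ weak-$*$ in $L^\infty$. The second limit therefore forces $\int_0^T(q,\varphi)\,dt=0$ for every $\varphi$. This is false for $q=e^{-t}\sin x$. $\square$
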